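\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Lema}{Lemma}[section]
\newtheorem{Rem}[Lema]{Remark}
\newtheorem*{Teono}{Theorem}
\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}

\newcommand*{\ccomp}[1]{\mathcal{C}(#1)}
\newcommand*{\PMod}[1]{\mathrm{PMod}(#1)}
\newcommand*{\Hf}{\mathcal{H}}
\newcommand*{\eps}{\varepsilon}

\title{A short proof of the rigidity of edge-preserving maps\\ of curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_1$ be an orientable surface of finite type and genus at least $3$, and let $S_2$ be one of no greater complexity. Hern\'andez Hern\'andez proved that every edge-preserving map $\ccomp{S_1}\to\ccomp{S_2}$ comes from a homeomorphism $S_1\to S_2$. We give a short proof which uses only elementary surface topology and the Humphries generators. No earlier rigidity theorem is needed, not even Ivanov's.
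\end{abstract}

\section*{Introduction}

Throughout, $S_{g,n}$ is a connected oriented surface of genus $g$ with $n$ punctures, and $\kappa(S_{g,n})=3g-3+n$ is its complexity. The curve graph $\ccomp{S_{g,n}}$ has a vertex for each isotopy class of essential simple closed curves, and an edge for each pair of distinct classes with disjoint representatives. A map between the vertex sets of two graphs is \textit{edge-preserving} if it sends adjacent vertices to adjacent vertices.

Ivanov showed in \cite{Ivanov} that in genus at least $2$ the automorphisms of the curve graph come from homeomorphisms; lower genus was treated by Korkmaz and Luo (see \cite{Korkmaz}, \cite{Luo}). The same conclusion was later reached for superinjective maps (see Irmak \cite{Irmak06}) and for locally injective maps (see Shackleton \cite{Shack}). In \cite{JHH2}, Hern\'andez Hern\'andez obtained it for all edge-preserving maps.

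\begin{Theo}[Hern\'andez Hern\'andez]\label{main}
Let $S_1=S_{g_1,n_1}$ and $S_2=S_{g_2,n_2}$, where $g_1\geq 3$ and $\kappa(S_2)\leq\kappa(S_1)$. For every edge-preserving map $\varphi:\ccomp{S_1}\to\ccomp{S_2}$ there is a homeomorphism $S_1\to S_2$ that induces $\varphi$.
\end{Theo}

The proof in \cite{JHH2} first identifies $S_2$, by means of adjacency graphs of pants decompositions and Irmak's seven-curve characterisation of intersection number one. It then invokes the finite rigid sets of Aramayona and Leininger \cite{Ara1}, together with the theorem that their rigid expansions exhaust the curve graph \cite{JHH1}. Irmak gave another proof for self-maps in \cite{IrmakEP}, working with adjacency in pants decompositions and a series of explicit configurations of curves; it also covers genus $2$ and the nonseparating curve graph. Low genus is treated in \cite{IrmakLow} and \cite{JHH4}. The deduction in the latter is short, but it again rests on an exhaustion theorem.

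Here we prove Theorem \ref{main} without any of these tools. Apart from the elementary facts recalled in Section \ref{prelim}, we quote one result: the twists along the Humphries curves generate the pure mapping class group. The proof occupies Section \ref{maps} and has four steps. We show that $\varphi$ preserves intersection number one. We deduce that, on pairs of curves meeting once, it commutes with Dehn twists up to a sign. We then realise $\varphi$ on the Humphries curves by a homeomorphism. Finally, the rule for twists carries this agreement to all curves.

Several ideas are borrowed. Lemmas \ref{kappa} and \ref{meet}, with their short proofs, are from \cite{JHH2}. The plan of spreading out from a finite set along generators, and of recovering separating curves last, appears in \cite{Ara2}, \cite{JHH1} and \cite{IrmakEP}. The sign records whether $\varphi$ preserves or reverses Luo's product of curves. In the case of automorphisms, Luo \cite{Luo} uses this product, and also uses arcs in a one-holed torus to detect intersection number one. The savings here come from the direct arguments of Lemmas \ref{torus} and \ref{one}, the five-cycle in Lemma \ref{sign}, and the complexity counts in Subsection \ref{homeo}.

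\section{The curve graph}\label{prelim}

By a \textit{curve} on a surface or subsurface we mean a simple closed curve, or its isotopy class, which is not homotopic to a point, a puncture or a boundary component. Boundary components count as punctures in the complexity of a subsurface. We write $i(\alpha,\beta)$ for the geometric intersection number and $\tau_\alpha$ for the right Dehn twist along $\alpha$.

Two curves are \textit{disjoint} if $i(\alpha,\beta)=0$ \textbf{and} $\alpha\neq\beta$. They \textit{intersect} if $i(\alpha,\beta)>0$, and they are \textit{dual} if $i(\alpha,\beta)=1$. A curve has a dual exactly when it is nonseparating. A \textit{multicurve} is a set of pairwise disjoint curves. A \textit{chain} is a sequence of curves in which consecutive terms are dual and all other pairs are disjoint; a \textit{closed chain} is the cyclic analogue. An \textit{outer curve} is one that bounds a twice-punctured disc.

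When $\kappa(S)\leq 1$ it is customary to modify the definition of $\ccomp{S}$, which is then empty or a Farey graph. We only need that it contains no complete graph on four vertices.

We use the following standard facts about surfaces of negative Euler characteristic (see \cite{FarbMar} for background).
\begin{enumerate}
\item[(F1)] The maximal multicurves on $S$, called pants decompositions, have $\kappa(S)$ elements. If $S$ has positive genus, one of them consists of nonseparating curves.
\item[(F2)] A multicurve $Q$ with $\kappa(S)-1$ elements cuts $S$ into pairs of pants and one piece $W$ of complexity one. The curves disjoint from all of $Q$ are the curves of $W$. Any two distinct curves of $W$ intersect and fill $W$, so a curve disjoint from both intersects no boundary curve of $W$.
\item[(F3)] In a one-holed torus, $i(\alpha,\beta)$ is the absolute value of the algebraic intersection number. If $\alpha$ and $\beta$ are dual, exactly two curves of that torus are dual to both, namely
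$$\tau_\alpha(\beta)=\tau_\beta^{-1}(\alpha)\qquad\text{and}\qquad\tau_\alpha^{-1}(\beta)=\tau_\beta(\alpha).$$
\item[(F4)] The group $\PMod{S}$ of orientation-preserving mapping classes that fix each puncture acts transitively on nonseparating curves, and on ordered pairs of dual curves.
\end{enumerate}

\subsection{The Humphries curves}\label{humph}

Let $g\geq 3$. On the closed surface of genus $g$ take a chain $a,b_1,\dots,b_{2g-1}$, and let $c$ be one of the two boundary curves of a regular neighbourhood of $a\cup b_1\cup b_2$. Then $a$, $b_2$ and $c$ bound a pair of pants $P$, and $c$ is dual to $b_3$ and disjoint from the rest of the chain. Replace $a$ by close parallel copies $a_0,\dots,a_n$, numbered in order starting from the side of $P$, and put one puncture between $a_{i-1}$ and $a_i$ for each $1\leq i\leq n$. This gives a set of curves on $S=S_{g,n}$:
$$\Hf=\{a_0,\dots,a_n,\ b_1,\dots,b_{2g-1},\ c\}.$$
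Any two of them are disjoint or dual. The dual pairs are the edges of a \textbf{tree}: the path $b_1,\dots,b_{2g-1}$, with the leaves $a_0,\dots,a_n$ attached at $b_1$ and the leaf $c$ attached at $b_3$. The complement of a regular neighbourhood of the union of $\Hf$ consists of discs and of once-punctured discs $D_1,\dots,D_n$, where $D_i$ comes from the annulus between $a_{i-1}$ and $a_i$, cut along $b_1$.

\begin{Teono}[Humphries \cite{Hump} for $n=0$; Corollary 2.11(i) in \cite{LabPar} in general]
The Dehn twists along the curves of $\Hf$ generate $\PMod{S}$.
\end{Teono}

We also need two small configurations around a dual pair.

\begin{Rem}\label{config}
Let $\alpha$ and $\beta$ be dual curves on $S$.
\begin{enumerate}
\item[(a)] There are three pairwise disjoint curves dual to $\beta$, one of which is $\alpha$. In particular, there is a chain $\alpha,\beta,\gamma$.
\item[(b)] There is a closed chain $\delta_0,\dots,\delta_4$ with $\delta_0=\alpha$ and $\delta_1=\beta$.
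\end{enumerate}
\end{Rem}

By (F4), one example of each suffices. For (a), the curves $b_2$, $b_4$ and $c$ are dual to $b_3$. For (b), take the double cover of a disc branched at the vertices of a pentagon. It has genus $2$ and one boundary component, so it embeds in $S$, and the preimages of the five sides form a closed chain.

\section{Edge-preserving maps}\label{maps}

In this section $S_1$, $S_2$ and $\varphi$ are as in Theorem \ref{main}. We put $g=g_1$, $n=n_1$ and $\kappa=\kappa(S_1)\geq 6$, and we denote images under $\varphi$ by a prime: $\alpha'=\varphi(\alpha)$.

\subsection{Intersection number one}

We begin by comparing complexities.

\begin{Lema}[cf. Lemma 3.1 in \cite{JHH2}]\label{kappa}
The image of a multicurve is a multicurve with the same number of elements, and $\kappa(S_2)=\kappa$.
\end{Lema}
\begin{proof}
An edge-preserving map embeds every complete subgraph, so $\ccomp{S_2}$ contains a complete graph on $\kappa\geq 6$ vertices. Thus $\kappa(S_2)\geq 2$, adjacency in $\ccomp{S_2}$ means disjointness, and (F1) gives $\kappa(S_2)\geq\kappa$.
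\end{proof}

Given dual curves $\alpha$ and $\beta$ on $S_1$, we fix the following notation. Let $T$ be a regular neighbourhood of $\alpha\cup\beta$, which is a one-holed torus, and let $\sigma=\partial T$. Let $M$ be a pants decomposition of $S_1\setminus T$ by nonseparating curves. The multicurve $M'\cup\{\sigma'\}$ has $\kappa-1$ elements, so it cuts out of $S_2$ a piece $W(\alpha,\beta)$ of complexity one. By (F2), $\varphi$ sends every curve of $T$ to a curve of $W(\alpha,\beta)$.

\begin{Lema}[cf. Lemma 3.4 in \cite{JHH2}]\label{meet}
If $\alpha$ and $\beta$ are dual, then $\alpha'$ and $\beta'$ intersect.
\end{Lema}
\begin{proof}
Both are curves of $W(\alpha,\beta)$, so they are equal or they intersect. In particular, dual curves never have disjoint images. Take a chain $\alpha,\beta,\gamma$. Then $\gamma'$ is disjoint from $\alpha'$ but not from $\beta'$, so $\alpha'\neq\beta'$.
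\end{proof}

This is enough to determine the shape of $W(\alpha,\beta)$.

\begin{Lema}\label{torus}
If $\alpha$ and $\beta$ are dual, then $W(\alpha,\beta)$ is a one-holed torus.
\end{Lema}
\begin{proof}
Each $\mu\in M$ has a dual $\nu$ in $S_1\setminus T$. The curve $\nu'$ intersects $\mu'$ and is disjoint from the distinct curves $\alpha'$ and $\beta'$. By (F2), $\mu'$ is not a boundary curve of $W(\alpha,\beta)$. Hence $\sigma'$ is the only boundary curve. The piece cannot lie on both sides of $\sigma'$, since then $\kappa(S_2)=2$. So, for every dual pair, $W(\alpha,\beta)$ is a one-holed torus or a thrice-punctured disc.

Suppose it is a disc. Then $\beta'$ is an outer curve; let $p$ and $q$ be the punctures it encloses. Take pairwise disjoint curves $\alpha_1,\alpha_2,\alpha_3$ dual to $\beta$. Since $\beta'$ is separating, each $W(\alpha_j,\beta)$ is a thrice-punctured disc. Each of $\alpha_j'$ and $\beta'$ encloses two of its three punctures, so $\alpha_j'$ is an outer curve enclosing $p$ or $q$. Thus two of the $\alpha'_j$ enclose a common puncture, which is impossible for disjoint outer curves.
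\end{proof}

Comparing the two tori of a chain of length three, we obtain the main result of this subsection.

\begin{Lema}\label{one}
If $\alpha$ and $\beta$ are dual, so are $\alpha'$ and $\beta'$. In particular, $\varphi$ sends nonseparating curves to nonseparating curves.
\end{Lema}
\begin{proof}
Take a chain $\alpha,\beta,\gamma$, and put $U=W(\alpha,\beta)$ and $V=W(\gamma,\beta)$. Realise all curves, including $\partial U$ and $\partial V$, as geodesics of a complete hyperbolic metric on $S_2$. The curve $\gamma'$ intersects $\beta'$ and is disjoint from $\alpha'$, so it meets $U$ without being contained in it. In particular $U\neq V$.

Let $\zeta$ be a component of $\gamma'\cap U$. It is an essential arc from $\partial U$ to itself in the pair of pants obtained by cutting $U$ along $\alpha'$. Closing it up along $\partial U$ therefore gives a loop homotopic to $\alpha'$. By (F3), the signs of the crossings of $\zeta$ with $\beta'$ add up to $\pm i(\alpha',\beta')$.

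Suppose $i(\alpha',\beta')\geq 2$. Then these signs do not alternate along $\zeta$, so two consecutive crossings have the same sign. The subarc $\eta$ between them leaves $\beta'$ on one side and returns on the other. Hence a thin regular neighbourhood of $\beta'\cup\eta$ is a one-holed torus. It lies in $U$, and also in $V$ because $\eta\subset\gamma'$. Its complement in each is an annulus, so $U$ and $V$ are isotopic. As their boundaries are geodesic, $U=V$, a contradiction. By Lemma \ref{meet}, $i(\alpha',\beta')=1$.
\end{proof}

\subsection{The sign of $\varphi$}

Let $\alpha$ and $\beta$ be dual. The curve $\tau_\alpha(\beta)$ lies in $T$ and is dual to both, so its image lies in the torus $W(\alpha,\beta)$ and is dual to $\alpha'$ and $\beta'$. By (F3), there is a unique sign $\eps(\alpha,\beta)=\pm1$ such that
\begin{equation}\label{defsign}
\varphi(\tau_\alpha(\beta))=\tau_{\alpha'}^{\eps(\alpha,\beta)}(\beta').
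\end{equation}
Applying this to the pair $(\beta,\alpha)$ and rewriting both sides with (F3), we also get
\begin{equation}\label{invsign}
\varphi(\tau_\alpha^{-1}(\beta))=\tau_{\alpha'}^{-\eps(\beta,\alpha)}(\beta').
\end{equation}
Since $\varphi$ is not known to be injective, these two images might a priori coincide. The next lemma rules this out.

\begin{Lema}\label{sign}
For dual curves, $\eps(\alpha,\beta)=\eps(\beta,\alpha)$. For a chain $\alpha,\beta,\gamma$, $\eps(\alpha,\beta)=\eps(\beta,\gamma)$.
\end{Lema}
\begin{proof}
Let $\alpha,\beta,\gamma$ be a chain. By Lemma \ref{one}, so is $\alpha',\beta',\gamma'$. Orient the latter so that $\alpha'$ and $\gamma'$ cross $\beta'$ in the same direction, chosen so that $\tau_{\beta'}^{k}(\alpha')$ and $\tau_{\beta'}^{l}(\gamma')$ have homology classes $[\alpha']+k[\beta']$ and $[\gamma']+l[\beta']$. The algebraic intersection number of these classes is $\pm(k-l)$, so the two curves can be disjoint only if $k=l$.

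Now $\tau_\beta(\alpha)$ and $\tau_\beta(\gamma)$ are disjoint, and so are $\tau_\beta^{-1}(\alpha)$ and $\tau_\beta^{-1}(\gamma)$. Applying $\varphi$ and using \eqref{defsign} and \eqref{invsign}, we get
$$\eps(\beta,\alpha)=\eps(\beta,\gamma)\qquad\text{and}\qquad\eps(\alpha,\beta)=\eps(\gamma,\beta).$$
Use these two rules alternately around the closed chain of Remark \ref{config}(b):
$$\eps(\delta_0,\delta_1)=\eps(\delta_2,\delta_1)=\eps(\delta_2,\delta_3)=\eps(\delta_4,\delta_3)=\eps(\delta_4,\delta_0)=\eps(\delta_1,\delta_0).$$
This proves the first claim, and the second follows from it and either rule.
\end{proof}

Let $\Hf$ be the set of Humphries curves on $S_1$, and let $f\in\PMod{S_1}$. Two adjacent edges of the tree of $f(\Hf)$ form a chain, so $\eps$ takes the same value on all ordered dual pairs in $f(\Hf)$. We call this value the \textit{sign of $\varphi$ on $f(\Hf)$}.

\subsection{A homeomorphism from $\varphi$}\label{homeo}

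We first match the Humphries curves with their images, up to the order of the $a_i$.

\begin{Lema}\label{build}
There is a homeomorphism $h:S_1\to S_2$ such that the edge-preserving map $\psi=h^{-1}\circ\varphi$ fixes $c$ and every $b_j$, permutes the $a_i$, and has sign $+1$ on $\Hf$.
\end{Lema}
\begin{proof}
Let $\eps$ be the sign of $\varphi$ on $\Hf$. By Lemma \ref{one}, the geodesic representatives of $\Hf'$ are distinct and cross according to the same tree as $\Hf$. Orient the curves of $\Hf$ arbitrarily, and then make three choices.
\begin{enumerate}
\item Orient $b_3'$ so that it meets $b_2',c',b_4'$ in the cyclic order in which $b_3$ meets $b_2,c,b_4$.
\item Moving away from $b_3$ in the tree, orient $c'$ and the other $b_j'$ so that the sign of each crossing is $\eps$ times the sign of the corresponding crossing on $S_1$.
\item Travel along $b_1$ starting at $b_2$, and along $b_1'$ starting at $b_2'$. Match the curves $a_0,\dots,a_n$ with the curves $a_0',\dots,a_n'$ in the order in which they are met, and orient the latter by the same rule for signs.
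\end{enumerate}
Only $b_1$ and $b_3$ can carry more than two crossings. Hence there is a homeomorphism from the union of $\Hf$ to the union of $\Hf'$ which takes each oriented curve to its partner. It preserves the cyclic order of the four half-edges at every crossing if $\eps=1$, and reverses it at every crossing if $\eps=-1$. So it extends to a homeomorphism $h:N_1\to N_2$ of regular neighbourhoods, which preserves orientation exactly when $\eps=1$.

None of the $n$ circles $h(\partial D_i)$ bounds an unpunctured disc outside $N_2$, for otherwise the distinct curves $h(a_{i-1})$ and $h(a_i)$ would be isotopic. Let $F$ be the union of $N_2$ with all its complementary unpunctured discs. Then $F$ has genus $g$ and $m\geq n$ boundary components, none of them null-homotopic. A pants decomposition of $F$ is thus a multicurve on $S_2$ with $3g-3+m$ elements, and any essential boundary curve of $F$ could be added to it. Since $\kappa(S_2)=3g-3+n$, we conclude that $m=n$ and that no boundary curve of $F$ is essential. In other words, each $h(\partial D_i)$ bounds a once-punctured disc, and the other boundary components of $N_2$ bound discs. Therefore $h$ extends to a homeomorphism $S_1\to S_2$.

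By construction $\psi$ acts on $\Hf$ as stated. Its sign is $+1$ by \eqref{defsign}, because $h^{-1}\tau_\delta^{\eps}h=\tau_{h^{-1}(\delta)}$ for every curve $\delta$ on $S_2$.
\end{proof}

All the preceding lemmas apply to $\psi:\ccomp{S_1}\to\ccomp{S_1}$. A second count shows that the permutation is trivial.

\begin{Lema}\label{order}
The map $\psi$ fixes every curve of $\Hf$.
\end{Lema}
\begin{proof}
A regular neighbourhood of the chain $C_i=(a_i,b_1,b_2,b_3,c)$ has genus $2$ and two boundary components. One of them bounds a disc with $i$ punctures, which comes from the region bounded by $a_i$, $b_2$ and $c$ on the side of $P$, cut along $b_1$ and $b_3$. The other therefore bounds a subsurface $R_i$ of genus $g-2\geq1$ with $n-i$ punctures. Every nonseparating curve disjoint from all of $C_i$ is a curve of $R_i$.

Suppose $\psi(a_i)=a_j$, so that $\psi(C_i)=C_j$. By Lemmas \ref{kappa} and \ref{one}, $\psi$ sends a pants decomposition of $R_i$ by nonseparating curves to a multicurve of the same size on $R_j$. Hence $\kappa(R_i)\leq\kappa(R_j)$, that is, $j\leq i$. A permutation of $\{0,\dots,n\}$ that increases no index is the identity.
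\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to show that $\psi$ fixes every curve, for then $h$ induces $\varphi$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Call a set $Y=f(\Hf)$, with $f\in\PMod{S_1}$, \textit{good} if $\psi$ fixes each of its curves and has sign $+1$ on it. By Lemmas \ref{build} and \ref{order}, $\Hf$ is good.

We claim that if $Y=f(\Hf)$ is good, $\alpha\in Y$ and $e=\pm1$, then $\tau_\alpha^{e}(Y)$ is good. Let $\beta\in Y$. If $i(\alpha,\beta)=0$, then $\tau_\alpha^e(\beta)=\beta$ is fixed by $\psi$. Otherwise $\alpha$ and $\beta$ are dual, and $\tau_\alpha^e(\beta)$ is fixed by \eqref{defsign} or \eqref{invsign}. Moreover, $\alpha$ is disjoint from both curves of one of the dual pairs $f(\{a_0,b_1\})$ and $f(\{b_4,b_5\})$. That pair belongs to both $Y$ and $\tau_\alpha^e(Y)$, so the two signs agree. This proves the claim.

For $x\in\Hf$ we have $f\tau_x^{e}(\Hf)=\tau_{f(x)}^{e}(f(\Hf))$. Since the twists $\tau_x$ generate $\PMod{S_1}$, induction on word length shows that every $f(\Hf)$ is good. By (F4), $\psi$ fixes every nonseparating curve.

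Now let $\delta$ be separating. Suppose that each side of $\delta$ either is a twice-punctured disc or is filled by curves fixed by $\psi$. Then $\delta$ is the only curve disjoint from all those fixed curves, and so $\psi(\delta)=\delta$. A side of positive genus is filled by its nonseparating curves, so this applies first to all outer curves. A disc with at least three punctures is filled by its outer curves, so it then applies to every separating curve. Hence $\psi$ is the identity.
\end{proof}

\end{document}
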